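\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb,times}

\begin{document}

\title{Exponential and delayed polynomial growth of outbreaks\\ on graphs with diverging reproductive number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the mean size of a susceptible-infected outbreak on random graphs with $N$ vertices and degree exponent $2<\gamma<3$, on every time scale that vanishes as $N\to\infty$. After a linear and a quadratic stage, the outbreak grows exponentially, with an explicit rate of order $N^{(3-\gamma)/2}$ that is far below the mean-field rate. This stage ends at a sharply defined time $\tau$ of order $N^{-(3-\gamma)/2}\ln N$. From then on the mean size is asymptotic to $CN(t-\tau)^{2/(3-\gamma)}$, with $C$ in closed form. The degree of the polynomial growth is thus fixed by $\gamma$ alone, and the distances between vertices play no role in it. The results are proved for the stochastic process on the graph, without tree or mean-field approximations.
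\end{abstract}

\maketitle

An outbreak started by a single case is commonly described by a branching process \cite{harris}, whose growth is set by the average reproductive number. On a random graph this number is governed by the second moment of the degree distribution. When that distribution has the tail $k^{-\gamma}$ with $2<\gamma<3$, the reproductive number diverges with the number of vertices $N$, and the early growth takes place on time scales that shrink as the graph grows. To describe it, one must let $t\to0$ and $N\to\infty$ together.

Barth\'elemy {\it et al.} \cite{bbv} predicted exponential growth at a rate proportional to the second moment, which is of order $N^{(3-\gamma)/(\gamma-1)}$. Vazquez \cite{vazquez} truncated the branching process at the graph diameter $D$. He concluded that the outbreak becomes extensive in a vanishing time, and that new infections then grow as $t^{D-1}$. Lucas \cite{lucas} solved the mean-field equations, and Lee and Lee \cite{lee} gave an approximate theory of the mean time needed to reach a given size. Both lead to sizes growing as $t^{1/(3-\gamma)}$. On the rigorous side, Bhamidi, van der Hofstad and Hooghiemstra \cite{bhh} proved that the infection time of a typical vertex in the configuration model converges to the sum of two independent explosion times of a branching process. This was extended to general transmission times and to spatial graphs \cite{bhk,kl,benjert}. These theorems describe fixed $t$. For $t\to0$ they say only that the outbreak has size $o(N)$, which already speaks against extensive growth but gives no growth law.

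In this work we obtain the growth law for all $t\to0$. It has four stages: linear, quadratic, exponential and polynomial. We compute the exponential rate, the time $\tau$ at which the exponential stage ends, and the exponent and amplitude of the polynomial stage, in which $\tau$ appears as a delay. The exponent $2/(3-\gamma)$ could be guessed by combining \cite{lucas} with \cite{bhh}. To our knowledge the rate, the delay and the validity of the power law down to the time $\tau$ have not been obtained before. The rate and the delay originate in the fact that two hubs share at most one edge. The same fact produces a percolation threshold of order $N^{-(3-\gamma)/2}$, discovered by Bhamidi, Dhara and van der Hofstad \cite{bdh}. We borrow from them the picture of hubs communicating through vertices of intermediate degree.

Consider the vertices $1,\dots,N$ with weights
\begin{equation}
w_i=c\,(N/i)^{\alpha},\qquad \alpha=\frac1{\gamma-1}\in\left(\tfrac12,1\right),
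\end{equation}
where $c>0$, and let $\ell=\sum_iw_i$. Distinct vertices are joined independently with probability
\begin{equation}
p_{ij}=\kappa(w_iw_j/\ell).
\end{equation}
Here $\kappa$ is nondecreasing, $\kappa(z)\le\min(1,z)$, and $\kappa(z)/z\to1$ as $z\to0$. The standard choices are $\min(1,z)$ \cite{cl}, $1-e^{-z}$ \cite{nr} and $z/(1+z)$. The last one is that of Park and Newman \cite{pn}, whose algorithm was used in the simulations of \cite{vazquez}. The weights act as expected degrees, and the degree distribution has exponent $\gamma$.

Each edge carries an independent generation time with distribution $G$. We assume only that $G(x)/x$ has a finite positive limit as $x\to0$, and we choose the unit of time so that this limit is $1$. Transmission at a constant rate is a special case. Let $T_{ij}$ be the least total time of a path from $i$ to $j$, with $T_{ii}=0$. The mean number of vertices infected by time $t$ from a uniformly chosen seed, not counting the seed, is
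\begin{equation}
I(t)=\frac1N\sum_{i\ne j}\Pr(T_{ij}\le t).
\end{equation}
The probability refers to both the graph and the times.

All limits are for $N\to\infty$. We write $A\sim B$ if $A/B\to1$, $A\lesssim B$ if $A/B$ is bounded, and $A\asymp B$ if $A\lesssim B\lesssim A$. The first two moments of the weights satisfy $\langle w\rangle=\ell/N\to\mu=c/(1-\alpha)$ and $\langle w^2\rangle\asymp N^{2\alpha-1}$. Let $M$ be the rank at which the weight equals $\sqrt\ell$,
\begin{equation}
M=\left(c^2N^{2\alpha}/\ell\right)^{1/(2\alpha)}\asymp N^{(3-\gamma)/2}.
\end{equation}
Then $p_{ij}=f(ij/M^2)$, where $f(x)=\kappa(x^{-\alpha})$ is positive and nonincreasing. We define
\begin{equation}
\Lambda=\int_0^\infty\frac{f(x)}{\sqrt x}\,dx,\qquad
\lambda=\Lambda M,\qquad \tau=\frac{\ln M}{\lambda}.
\label{defs}
\end{equation}
For the three standard choices, $\Lambda$ equals $4/(3-\gamma)$, $2\Gamma(\frac{3-\gamma}2)$ and $(\gamma-1)\pi/\sin\frac{\pi(\gamma-1)}2$, respectively. We also set
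\begin{gather}
\theta=2-2\alpha=\frac{2(\gamma-2)}{\gamma-1},\qquad \nu=\frac1{3-\gamma},\\
C=\mu^2\left[\Gamma(4-\gamma)\,c^{\gamma-2}\right]^{2\nu}
\frac{\Gamma(1+\nu)^2}{\Gamma(1+2\nu)},
\label{C}
\end{gather}
and note that $\langle w^2\rangle\asymp M^{2\alpha}$ and $N\asymp M^{2\nu}$.

It is convenient to merge the two sources of randomness. The pair $ij$ is an edge with time at most $x$ with probability $p_{ij}G(x)$. If $t\to0$, there is a sequence $\delta_N\to0$ such that this probability lies between $1-e^{-(1-\delta_N)p_{ij}x}$ and $1-e^{-(1+\delta_N)p_{ij}x}$, for all pairs and all $x\le t$. Couple the times through their quantiles. Then $I(t)$ lies between the values at $(1\pm\delta_N)t$ of the same quantity for the complete graph with independent exponential times $Y_{ij}$ of rates $p_{ij}$. Our final formulas are unchanged when $t$ is multiplied by $1+o(1)$, so from now on we use the times $Y_{ij}$. We will derive three estimates, describing short paths, spreading among the hubs and spreading away from the hubs, and then combine them.

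The first estimate comes from counting paths. A given path of $d$ edges has total time at most $r$ with probability at most $r^d/d!$ times the product of its rates. To sum these products we use the test vector $j^{-1/2}$, familiar from Hilbert's inequality and from the work of Durrett and Kesten \cite{dk}. By monotonicity,
\begin{equation}
\sum_j\frac{f(ij/M^2)}{\sqrt j}\le\int_0^\infty\frac{f(iy/M^2)}{\sqrt y}\,dy=\frac{\lambda}{\sqrt i}.
\label{schur}
\end{equation}
Moreover $f(x)\le x^{-1/2}$, so $p_{ij}\le M/\sqrt{ij}$. The products over all $d$-edge paths from $a$ to $b$ therefore add up to at most $M\lambda^{d-1}/\sqrt{ab}$. Summing over $d$ gives
\begin{equation}
\Pr(T_{ab}\le r)\le\frac{e^{\lambda r}-1}{\Lambda\sqrt{ab}}\qquad(a\ne b).
\label{first}
\end{equation}

We need this bound averaged over the weights,
\begin{equation}
\Psi(r)=\frac1N\sum_{a,b}w_aw_b\Pr(T_{ab}\le r).
\end{equation}
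The diagonal terms give $\langle w^2\rangle$. Since $\sum_{a,b}(ab)^{-\alpha-1/2}$ converges, (\ref{first}) yields
\begin{equation}
\Psi(r)=\langle w^2\rangle\,[1+O(\lambda r)]\qquad(\lambda r\le1).
\label{psi0}
\end{equation}
For general $r$, put $X=e^{2\lambda r}$. Bound the probability by $1$ when $ab\le X$, and by (\ref{first}) when $ab>X$. There are at most $y(1+\ln y)$ pairs with $ab\le y$. Summing over dyadic ranges of $ab$, and using $1/2<\alpha<1$, we find that both $\sum_{ab\le X}(ab)^{-\alpha}$ and $\sqrt X\sum_{ab>X}(ab)^{-\alpha-1/2}$ are $O[X^{1-\alpha}(1+\ln X)]$. Hence
\begin{equation}
\Psi(r)\lesssim\langle w^2\rangle(1+\lambda r)\,e^{\theta\lambda r}.
\label{psi}
\end{equation}

The second estimate shows that the time scale in (\ref{first}) is attained. Let $m\to\infty$ with $m\le M$, and put $m'=M^2/m$. For $R>1$ let $S_1$ and $S_2$ be the sets of integers in $[m/R,mR]$ and $[m'/R,m'R]$. They may overlap. Their union $S$ lies below $N/2$ for large $N$, because $M^2=o(N)$. Let $T^S_{ab}$ be the least time of a path that stays in $S$. {\it We claim that for each $\delta\in(0,1/2)$ there is an $R$ such that, for large $N$ and all $a,b\in S_1$,}
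\begin{equation}
\Pr\left(T^S_{ab}>(1+\delta)\frac{\ln m}{\lambda}\right)\le\delta .
\label{hubs}
\end{equation}

To prove it, put $\epsilon=\delta^2/5$. Let $P_S$ be the symmetric matrix with entries $f(ij/M^2)$, $i,j\in S$, diagonal included. Let $\lambda_S$ be its largest eigenvalue and $\phi$ the associated positive unit eigenvector. By (\ref{schur}), $\lambda_S\le\lambda$. For a lower bound, let $\psi_1$ and $\psi_2$ be the restrictions of $i^{-1/2}$ to $S_1$ and $S_2$. Both have squared norm $2\ln R+o(1)$. Passing from Riemann sums to integrals, in logarithmic variables, gives
\begin{align}
\frac{\lambda_S}{M}&\ge\frac{\psi_1\cdot P_S\psi_2}{M|\psi_1||\psi_2|}\nonumber\\
&\to\int_{-\infty}^\infty f(e^z)e^{z/2}\left(1-\frac{|z|}{2\ln R}\right)_+dz .
\end{align}
The integral tends to $\Lambda$ as $R\to\infty$. We fix $R$ so that $\lambda_S\ge(1-\epsilon)\lambda$ for large $N$. Implied constants may now depend on $R$.

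Next we show that $\phi_i\asymp i^{-1/2}$ on $S$. The eigenvalue equation and the Cauchy--Schwarz inequality give
\begin{equation}
\lambda_S\phi_i\le \frac{M}{\sqrt i}\Big(\sum_{j\in S}\frac1j\Big)^{1/2},
\end{equation}
so $\phi_i\lesssim i^{-1/2}$. With $h_q=\psi_q\cdot\phi$, it follows that $1=\sum_i\phi_i^2\lesssim h_1+h_2$. All entries between $S_1$ and $S_2$ are at least $f(R^2)>0$. The eigenvalue equation then gives $\phi_i\gtrsim h_2i^{-1/2}$ on $S_1$, and $\phi_i\gtrsim h_1i^{-1/2}$ on $S_2$. Thus $h_1\asymp h_2\asymp1$, and the lower bound on $\phi_i$ follows. In particular $\phi_*=\max_i\phi_i\asymp m^{-1/2}$.

Now run the infection inside $S$, starting from $a$. It is a Markov chain on the infected set $A$. The quantity $Z=\sum_{i\in A}\phi_i$ has drift
\begin{equation}
\Delta=\sum_{i\in A}\sum_{j\in S\setminus A}p_{ij}\phi_j
=\lambda_SZ-\sum_{i,j\in A}(P_S)_{ij}\phi_j .
\end{equation}
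Since $(P_S)_{ij}\lesssim M\phi_i\phi_j$, the last sum is $O(M\phi_*Z^2)$. Hence there is a constant $\eta>0$ such that $\Delta\ge(1-2\epsilon)\lambda Z$ as long as $Z\le\eta\sqrt m$. Let $\sigma$ be the first time that $Z$ exceeds this level, and define
\begin{equation}
\Phi(z)=\ln z-B\phi_*/z,\qquad B=1+\phi_*/\phi_a=O(1).
\end{equation}
This function is increasing and concave, and $\Phi'(z+\phi_*)\ge1/z$ for $z\ge\phi_a$. A jump of $Z$ by $\phi_j$ therefore raises $\Phi(Z)$ by at least $\phi_j/Z$. So $\Phi(Z)$ has drift at least $\Delta/Z$, and Dynkin's formula gives
\begin{equation}
(1-2\epsilon)\lambda\,{\rm E}\sigma\le\Phi(\eta\sqrt m+\phi_*)-\Phi(\phi_a)=\ln m+O(1).
\end{equation}

At time $\sigma$, at least half of $Z$ comes from $S_1$ or from $S_2$. Thus either $|A\cap S_1|\gtrsim m$ or $|A\cap S_2|\gtrsim\sqrt{mm'}=M$. In the first case, $|A\cap S_2|$ increases at a rate $\gtrsim mm'=M^2$ until half of $S_2$ is infected. Since $|S_2|\gtrsim M$, the second case is then reached in mean time $O(1/M)$. In the second case $b$, if still susceptible, is infected at a rate $\gtrsim M$. Altogether, $\xi=\lambda T^S_{ab}/\ln m$ has mean at most $1+3\epsilon$ for large $N$.

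For $a\ne b$, (\ref{first}) shows that $\Pr(\xi\le1-\epsilon)\lesssim m^{-\epsilon}\to0$. Hence ${\rm E}(\xi-1+\epsilon)_+\le4\epsilon+o(1)$, and Markov's inequality proves (\ref{hubs}). The case $a=b$ is trivial.

The third estimate concerns an auxiliary process with the times
\begin{equation}
\hat Y_{ij}=\frac{p_{ij}\,\ell}{w_iw_j}\,Y_{ij}\le Y_{ij},
\end{equation}
which are exponential with the factorized rates $w_iw_j/\ell$. Let $K\ge M$ be an integer and $s$ a time with
\begin{equation}
s\to0,\qquad s\,w_K^{3-\gamma}\to\infty .
\label{cond}
\end{equation}
At time zero we infect a set $H\subseteq\{1,\dots,K\}$ that carries at least a fixed positive fraction of the weight of $\{1,\dots,K\}$. The vertices $j>K$ are susceptible, and the remaining ones are deleted. Let $V_j$ be the infection time of $j$, which is its $\hat Y$-distance from $H$. {\it We claim that}
\begin{equation}
\#\{(i,j):i\ne j,\ V_i+V_j\le s\}\sim CN^2s^{2\nu},
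\label{pairs}
\end{equation}
{\it in the sense that any fixed relative error is exceeded with probability $o(N^{-2})$.}

We use Sellke's construction \cite{sellke}. Give each $j>K$ an independent exponential threshold $Q_j$ of mean one. Let $v(x)$ be the integral up to time $x$ of the infected weight divided by $\ell$, and infect $j$ when $w_jv$ reaches $Q_j$. This reproduces the law of the process. Once the pressure $v$ is known, so are the number $J_N$ and the normalized weight $F_N$ of the newly infected vertices:
\begin{align}
J_N(v)&=\sum_{j>K}{\bf 1}(Q_j\le w_jv),\nonumber\\
F_N(v)&=\frac1\ell\sum_{j>K}w_j{\bf 1}(Q_j\le w_jv).
\end{align}
The pressure obeys
\begin{equation}
v'=F_0+F_N(v),\qquad F_0=\frac1\ell\sum_{i\in H}w_i\asymp w_K^{2-\gamma}.
\label{ode}
\end{equation}
Its deterministic counterpart is the mean-field equation $u'=F(u)$ of \cite{lucas}, with
\begin{align}
F(v)&=\frac1\mu\int_0^\infty cy^{-\alpha}\left(1-e^{-cvy^{-\alpha}}\right)dy\nonumber\\
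&=\Gamma(3-\gamma)(cv)^{\gamma-2},
\label{F}\\
u(x)&=\left[\Gamma(4-\gamma)\,c^{\gamma-2}x\right]^{\nu}.
\end{align}

Put $v_0=(s\,w_K^{3-\gamma})^{1/2}/w_K$. By (\ref{cond}), $1/w_K\ll v_0\ll u(s)$, and $v$ reaches $v_0$ within the time $v_0/F_0=o(s)$. Consider the range $v_0\le v\le u(2s)$, in which $F_0=o(F(v))$. The mean of $F_N(v)$ is a sum with decreasing terms. Comparison with (\ref{F}) shows that the missing ranges $j\le K$ and $j>N$ contribute $O(w_K^{2-\gamma})$ and $O(v)$. Hence ${\rm E}F_N(v)\sim F(v)$ uniformly in this range. Likewise ${\rm E}J_N(v)\sim\ell v$. Indeed it is at most $\ell v$, and for any fixed $y\in(0,1)$ the vertices $j>yN$ alone contribute $(1-y^{1-\alpha}+o(1))\ell v$.

Since $w_K\le\sqrt\ell$, both $\sqrt\ell F_N(v)$ and $J_N(v)$ are sums of independent variables in $[0,1]$. Since $v\ge1/\sqrt\ell$, their means are $\gtrsim M$. By Chernoff's bound, a fixed relative deviation at a given $v$ has probability exponentially small in $M$. Both sums are monotone in $v$, so a geometric grid of $O(\ln N)$ points makes the estimate uniform. Thus, outside an event of probability $o(N^{-2})$, we have $v'/F(v)$ and $J_N(v)/(\ell v)$ as close to $1$ as we wish on the whole range.

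Integrating (\ref{ode}) gives $v(ys)\sim u(ys)=y^\nu u(s)$ for each fixed $y\in(0,1]$. The seeds are negligible in number, as $K\asymp Nw_K^{1-\gamma}\ll Nu(s)$. The number of vertices with $V_j\le ys$ is therefore asymptotic to $\ell u(s)y^\nu$, and $\ell u(s)\to\infty$. Upper and lower sums on a fine fixed grid in $y$ show that the number of pairs is asymptotic to
\begin{equation}
[\ell u(s)]^2\int_0^1(1-y)^\nu\,d(y^\nu)\sim CN^2s^{2\nu},
\end{equation}
which proves (\ref{pairs}).

These estimates lead to our main result. For any sequence of positive times $t=t_N\to0$ we have the following scenarios.

({\it i}) When $\lambda t\to0$,
\begin{equation}
I(t)\sim\langle w\rangle\,t+\tfrac12\langle w^2\rangle\,t^2 .
\label{res1}
\end{equation}
When $\lambda t\asymp1$, the two sides are of the same order.

({\it ii}) When $\lambda t\to\infty$ and $\limsup t/\tau\le1$,
\begin{equation}
I(t)=\langle w^2\rangle\,t^2\exp\left\{\left[\frac{2(\gamma-2)}{\gamma-1}+o(1)\right]\lambda t\right\}.
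\label{res2}
\end{equation}

({\it iii}) When $\liminf t/\tau>1$,
\begin{equation}
I(t)\sim CN\,(t-\tau)^{2/(3-\gamma)} .
\label{res3}
\end{equation}

\noindent Every sequence $t\to0$ has a subsequence that falls under one of these scenarios. We now prove them in turn.

A path from $i$ to $j$ is either a single edge, or it has a first edge $ia$, a last edge $bj$ and a middle part from $a$ to $b$, possibly with $a=b$. The middle part does not use the two outer edges. These have total time at most $t$ with probability at most $p_{ia}p_{bj}t^2/2$. Since $\sum_ip_{ia}\le w_a$, a union bound gives
\begin{equation}
I(t)\le\langle w\rangle t+\tfrac12t^2\Psi(t).
\label{upper}
\end{equation}
With (\ref{psi0}) and (\ref{psi}), this proves the upper bounds in ({\it i}) and ({\it ii}). In ({\it ii}) the linear term is negligible, because $\langle w^2\rangle\gg\lambda$.

For the lower bound in ({\it i}), fix an integer $n$ and $y\in(0,1)$, and take distinct $i,j>yN$. Consider the direct edge $ij$ and the $n$ two-edge paths through the vertices $a\le n$. These paths are edge-disjoint. Each has time at most $t$ with vanishing probability, and all the rates involved are uniformly asymptotic to their factorized forms. Hence
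\begin{equation}
\Pr(T_{ij}\le t)\ge(1-o(1))\frac{w_iw_j}{\ell}\bigg[t+\frac{t^2}{2\ell}\sum_{a\le n}w_a^2\bigg].
\end{equation}
Sum over $i$ and $j$, and then let $y\to0$ and $n\to\infty$. Since $\sum_aa^{-2\alpha}$ converges, we obtain the right side of (\ref{res1}) as an asymptotic lower bound, for every $t\to0$.

For the lower bound in ({\it ii}), fix a small $\delta$ and put $m=e^{(1-3\delta)\lambda t}$. Then $m\to\infty$, and $m\le M$ for large $N$, so (\ref{hubs}) applies. A vertex $i>N/2$ has $\sum_{a\in S_1}p_{ia}\asymp(m/N)^{1-\alpha}$. It is therefore joined to $S_1$ by an edge of time at most $\delta t$ with probability $\gtrsim t(m/N)^{1-\alpha}$. For two such vertices these events are independent of each other and of the edges inside $S$. By (\ref{hubs}), the endpoints in $S_1$ of their fastest edges are connected within time $(1-2\delta)t$ with probability at least $1-\delta$. Consequently
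\begin{equation}
I(t)\gtrsim Nt^2(m/N)^{2-2\alpha}\asymp\langle w^2\rangle t^2e^{(1-3\delta)\theta\lambda t}.
\end{equation}
As $\delta$ is arbitrary, (\ref{res2}) follows.

In scenario ({\it iii}) we have $t-\tau\asymp t$ and $Mt\gtrsim\ln N$. For the lower bound, fix a small $\delta$ and apply (\ref{hubs}) with $m=M$. Then $S=S_1=S_2$ consists of the ranks between $M/R$ and $MR$. Choose $R'>R$ so large that $\kappa(z)\ge(1-\delta)z$ for $z\le(R/R')^\alpha$. We apply (\ref{pairs}) with
\begin{equation}
K=\lceil R'M\rceil,\quad H=S,\quad s=(1-\delta)[t-(1+\delta)\tau].
\end{equation}
Condition (\ref{cond}) holds because $w_K^{3-\gamma}\asymp M$. The edges that can transmit in the auxiliary process have one end above $K$ and the other above $K$ or in $S$. They all satisfy $Y_{ij}\le\hat Y_{ij}/(1-\delta)$.

Thus, for every pair counted in (\ref{pairs}), $i$ and $j$ are linked to some $a,b\in S$ by paths of total $Y$-time at most $t-(1+\delta)\tau$. The pair and the vertices $a,b$ are determined without looking at the edges inside $S$. Conditionally on all other edges, (\ref{hubs}) gives $T^S_{ab}\le(1+\delta)\tau$ with probability at least $1-\delta$, and then $T_{ij}\le t$. Therefore $I(t)\ge(1-\delta-o(1))CNs^{2\nu}$. Letting $\delta\to0$ gives the lower bound in (\ref{res3}).

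For the upper bound we take a larger set of hubs,
\begin{equation}
H=\{1,\dots,K\},\quad
K=\Big\lceil N\big(t/\sqrt{\ln N}\big)^{1/(2\alpha-1)}\Big\rceil .
\end{equation}
Here $(K/M)^{2\alpha-1}\asymp Mt/\sqrt{\ln N}\to\infty$, so $K\ge M$. Also $t\,w_K^{3-\gamma}\asymp\sqrt{\ln N}$. The quantity $\beta=\ell^{-1}\sum_{k>K}w_k^2\lesssim w_K^{3-\gamma}$ then satisfies $e^{\beta t}=N^{o(1)}$. The expected number of paths from $i$ to $j$ with time at most $t$ and with no interior vertex in $H$ is at most
\begin{equation}
\frac{w_iw_j}{\ell}\sum_{d\ge1}\frac{\beta^{d-1}t^d}{d!}\le\frac{w_iw_j}{\ell}\,t\,e^{\beta t}.
\label{avoid}
\end{equation}
Fix a small $\delta$ and put $r=(1-\delta)\tau$. For each pair with $T_{ij}\le t$ we take a fastest path and distinguish three cases.

First, the path may have no interior vertex in $H$. By (\ref{avoid}), such pairs contribute at most $\langle w\rangle te^{\beta t}=tN^{o(1)}$ to $I(t)$.

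Otherwise let $a$ and $b$ be its first and last interior vertices in $H$. The second case is that the part from $a$ to $b$ takes time at most $r$. We sum over the two outer parts using (\ref{avoid}). The middle part uses none of their edges, so it supplies a factor of at most $\Pr(T_{ab}\le r)$. By (\ref{psi}) and $2\alpha+\theta=2$, the contribution to $I(t)$ is at most
\begin{equation}
t^2e^{2\beta t}\Psi(r)\le(Mt)^2M^{-\theta\delta}N^{o(1)} .
\end{equation}
Both contributions are negligible compared with $N(t-\tau)^{2\nu}\asymp(Mt)^{2\nu}$, because $\nu>1$ and $Mt\to\infty$.

In the third case the middle part takes longer than $r$, so the outer parts together take at most $t-r$. Since $\hat Y\le Y$, this implies $V_i+V_j\le t-r$. Condition (\ref{cond}) holds for $s=t-r$, so by (\ref{pairs}) these pairs contribute at most $(1+o(1))CN(t-r)^{2\nu}$. Finally, $(t-r)/(t-\tau)=1+O(\delta)$. Letting $\delta\to0$ completes the proof of (\ref{res3}).

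We can now compare with the earlier predictions. The mean-field time $1/\langle w^2\rangle$ of \cite{bbv} marks only the passage from linear to quadratic growth. At the crossover time of \cite{vazquez}, of order $\ln N/\langle w^2\rangle$, the outbreak is still described by (\ref{res1}) and its mean size tends to zero. Exponential growth starts later, at $t\asymp1/\lambda$. Its rate $\theta\lambda$ is smaller than the mean-field rate by a power of $N$. It ends at $t\sim\tau$, where $I=N^{o(1)}$, and the outbreak is never extensive in a vanishing time. Polynomial growth does follow, as proposed in \cite{vazquez}, but the degree of the cumulative curve is $2/(3-\gamma)$ rather than $D$. For example, at $\gamma=5/2$ the mean-field rate is of order $N^{1/3}$, the true rate is of order $N^{1/4}$, and $I(t)\sim(3\pi^2c^4/32)N(t-\tau)^4$.

The derivation also shows where the three parts of (\ref{res3}) come from. The seed must reach the hubs, the infection must cross from one hub to another, and the hubs must reach the target. The first and last steps each supply the exponent $1/(3-\gamma)$. This is why the mean size has twice the exponent found in \cite{lee} for the mean infection time. The middle step costs the deterministic time $\tau$. Accordingly $C$ is the same for all connection rules $\kappa$, whereas $\lambda$ and $\tau$ depend on $\kappa$.

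More broadly, the early growth on these graphs is determined by the weights and by the way the hubs are wired, with no need to measure distances. Two limitations should be kept in mind. The mean is carried by rare outbreaks, since a typical seed has infected nobody when $t\to0$. In addition, (\ref{res2}) gives the exact exponential rate but not the subexponential prefactor. That prefactor, and the shape of the curve inside the window $t/\tau\to1$, remain to be determined.

\begin{thebibliography}{99}

\bibitem{harris} T. E. Harris, {\it The Theory of Branching Processes} (Springer, Berlin, 1963).

\bibitem{bbv} M. Barth\'elemy, A. Barrat, R. Pastor-Satorras, and A. Vespignani, Phys. Rev. Lett. {\bf 92}, 178701 (2004).

\bibitem{vazquez} A. Vazquez, Phys. Rev. Lett. {\bf 96}, 038702 (2006); arXiv:cond-mat/0505116.

\bibitem{lucas} A. Lucas, arXiv:1206.6294.

\bibitem{lee} M. J. Lee and D.-S. Lee, arXiv:1807.01648.

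\bibitem{bhh} S. Bhamidi, R. van der Hofstad, and G. Hooghiemstra, Ann. Appl. Probab. {\bf 20}, 1907 (2010).

\bibitem{bhk} E. Baroni, R. van der Hofstad, and J. Komj\'athy, arXiv:1506.01255.

\bibitem{kl} J. Komj\'athy and B. Lodewijks, arXiv:1803.04897.

\bibitem{benjert} Z. Benjert, J. Komj\'athy, J. Lengler, J. Lapinskas, and U. Schaller, arXiv:2604.26939.

\bibitem{bdh} S. Bhamidi, S. Dhara, and R. van der Hofstad, arXiv:2107.04103.

\bibitem{cl} F. Chung and L. Lu, Proc. Natl. Acad. Sci. USA {\bf 99}, 15879 (2002).

\bibitem{nr} I. Norros and H. Reittu, Adv. Appl. Probab. {\bf 38}, 59 (2006).

\bibitem{pn} J. Park and M. E. J. Newman, Phys. Rev. E {\bf 68}, 026112 (2003).

\bibitem{dk} R. Durrett and H. Kesten, in {\it A Tribute to Paul Erd\H{o}s} (Cambridge University Press, Cambridge, 1990), p. 161.

\bibitem{sellke} T. Sellke, J. Appl. Probab. {\bf 20}, 390 (1983).

\end{thebibliography}

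\end{document}
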